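# A threshold theorem for AF flows, and a spin chain that is not a perturbation of one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto proved that a flow on a unital AF algebra is a cocycle perturbation of an AF flow if and only if some increasing sequence of finite-dimensional subalgebras with dense union is asymptotically invariant. We show that the errors need not tend to zero. It suffices that the approximation error, and the invariance error at each fixed time, are asymptotically below a universal constant. The subalgebras need not be nested. We also prove a dimension-free linear stability estimate for almost invariant finite-dimensional subalgebras of an arbitrary C\*-algebra. Finally, we give a translation-invariant nearest-neighbour spin-1 chain whose dynamics is not a cocycle perturbation of an AF flow. This answers a question of Bratteli and Kishimoto, and shows that the threshold theorem fails if only a bounded time interval is tested.

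## 1. Introduction

A *flow* $\alpha$ on a C\*-algebra $A$ is a strongly continuous one-parameter automorphism group. It is an *AF flow* if there is an increasing sequence of $\alpha$-invariant finite-dimensional C\*-subalgebras with dense union. AF algebras are separable throughout.

Let $A^+$ be $A$ with a new unit adjoined. A *cocycle perturbation* of $\alpha$ is a flow $\operatorname{Ad}u_t\circ\alpha_t$, where $u$ is a norm-continuous unitary path in $A^+$ with $u_{s+t}=u_s\alpha_s(u_t)$. For $h=h^*\in A$, let $\alpha^h$ be the cocycle perturbation obtained by adding $\operatorname{ad}ih$ to the generator of $\alpha$.

For C\*-subalgebras $B,C$, let $d(B,C)$ be the Hausdorff distance between their closed unit balls. This agrees, up to a factor of 2, with the distance used in [K2]. Put
$$\ell(\alpha,B)=\sup_{0\le t\le1}d(\alpha_t(B),B).$$

### Previous results

The strongest earlier results that I know of are the following.

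1. **Characterizations.** A flow on a unital AF algebra is a cocycle perturbation of an AF flow if and only if $\ell(\alpha,A_n)\to0$ for some increasing sequence $(A_n)$ of finite-dimensional subalgebras with dense union (Kishimoto [K2, Theorem 1.1]; see Remark 1.4 there for the non-unital case). For simple unital algebras, another equivalent condition is that the domain of the generator contains a canonical AF masa [K1].

2. **Stability.** In [K2], an almost invariant finite-dimensional subalgebra $B$ is made invariant by a small cocycle. The results are qualitative, and each needs an extra hypothesis:
   - the flow satisfies the condition in item 1 (Lemma 1.2);
   - $A$ and $B$ are matrix algebras (Proposition 1.5);
   - $B$ is almost fixed pointwise (Proposition 1.6); or
   - $B$ is a matrix algebra on which an invariant pure state is pure (Lemma 4.3).

3. **Examples.** Some specially constructed flows on AF algebras are not cocycle perturbations of AF flows [K1, BK]. Bratteli and Kishimoto set out to show this for quantum lattice models, and report: "We could not prove that there was even a single example" [BK, Introduction]. The problem is restated in the introduction of [K2]. I know of no later solution.

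### New results

**Theorem A.** *There is a universal constant $\delta_0>0$ such that, for every flow $\alpha$ on an AF algebra $A$, unital or not, the following are equivalent.*

*(a) $\alpha$ is a cocycle perturbation of an AF flow.*

*(b) For every $\varepsilon>0$ there is $h=h^*\in A$ with $\|h\|<\varepsilon$ such that $\alpha^h$ is an AF flow.*

*(c) There is an increasing sequence $(A_n)$ of finite-dimensional C\*-subalgebras with dense union and $\ell(\alpha,A_n)\to0$.*

*(d) There is a sequence $(B_n)$ of finite-dimensional C\*-subalgebras, not necessarily nested, such that*
$$\limsup_n\operatorname{dist}(x,B_n)\le\delta_0\|x\|\quad(x\in A),\qquad \limsup_n d(\alpha_t(B_n),B_n)\le\delta_0\quad(t\in\mathbb R).$$

*If (d) holds, the invariant subalgebras in (b) can be chosen among the unitary conjugates of the $B_n$.*

The new assertion is that (d) suffices. The last sentence also gives the corresponding theorem for UHF flows.

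**Theorem B.** *There are universal constants $\delta_1,K>0$ with the following property. Let $\alpha$ be a flow on any C\*-algebra $A$, and let $B\subset A$ be a finite-dimensional C\*-subalgebra with $\ell(\alpha,B)\le\delta_1$. Then there are $h=h^*\in A$ and a unitary $w\in A^+$ such that $wBw^*$ is $\alpha^h$-invariant and*
$$\|h\|+\|w-1\|\le K\,\ell(\alpha,B).$$
*If $D\subset B$ is an $\alpha$-invariant C\*-subalgebra, then $h$ and $w$ can be chosen to commute with $D$.*

None of the extra hypotheses in item 2 is needed. The linear rate is optimal, since every such pair $(h,w)$ satisfies $\ell(\alpha,B)\le2\|h\|+4\|w-1\|$.

For the third result, let $|0\rangle,|1\rangle,|2\rangle$ be the standard basis of $\mathbb C^3$. Let $\Phi$ be the projection of $\mathbb C^3\otimes\mathbb C^3$ onto the span of
$$\sqrt2\,|2,0\rangle-|0,1\rangle,\qquad |2,1\rangle-\sqrt2\,|0,2\rangle. \tag{1.1}$$
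Write $\Phi_n$ for $\Phi$ acting on the sites $n,n+1$.

**Theorem C.** *The flow $\alpha$ on $\bigotimes_{\mathbb Z}M_3$ with Hamiltonian $\sum_n\Phi_n$ is not a cocycle perturbation of an AF flow. The same holds on $\mathbb Z^\nu$, for every $\nu\ge1$, when $\Phi$ is placed on all bonds in the first coordinate direction.*

**Corollary D.** *For every $\varepsilon,T>0$ there are a flow $\beta$ on a UHF algebra and an increasing sequence $(A_m)$ of unital matrix subalgebras with dense union such that*
$$\sup_m\sup_{|t|\le T}d(\beta_t(A_m),A_m)\le\varepsilon,$$
*but $\beta$ is not a cocycle perturbation of an AF flow.*

Thus no bounded time interval can replace $\mathbb R$ in (d), however small $\delta_0$ is made.

Theorems A and B are proved by averaging so as to reduce an error quadratically, an idea familiar from the work of Kazhdan [Ka] and Johnson [J] on approximate homomorphisms. Theorem C uses an obstruction proved in Section 5: for a cocycle perturbation of an AF flow, the compression of $A$ to a gapped ground space is an AF algebra. The proofs do not use the results of [K2]. The case of quasi-free flows on the CAR algebra, also raised in [BK], is not settled here.

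## 2. Preliminaries

All constants implicit in $O(\cdot)$ are universal, and "small" means smaller than a suitable universal positive constant. For a set $F$, we write $F\subset_\eta B$ if $\operatorname{dist}(x,B)\le\eta$ for every $x\in F$. The closed unit ball of $B$ is $\operatorname{ball}B$.

We have $\alpha^h_t=\operatorname{Ad}u^h_t\circ\alpha_t$, where $u^h_t=1+i\int_0^tu^h_s\alpha_s(h)\,ds$. Consequently, for $0\le t\le1$,
$$\|u^h_t-1\|\le t\|h\|,\qquad \Big\|u^h_t-1-i\int_0^t\alpha_s(h)\,ds\Big\|\le\|h\|^2. \tag{2.1}$$
Also $(\alpha^h)^k=\alpha^{h+k}$. If $h$ lies in an invariant unital C\*-subalgebra, so does $u_t^h$. In particular, if $h$ commutes with an invariant subalgebra $D$, then $\alpha^h=\alpha$ on $D$.

For a unitary $v$ we have $d(vBv^*,B)\le2\|v-1\|$. Hence
$$|\ell(\alpha^h,vBv^*)-\ell(\alpha,B)|\le2\|h\|+4\|v-1\|. \tag{2.2}$$

Suppose that $u$ is a cocycle and $\{u_t:0\le t\le1\}\subset_\eta B+\mathbb C1$, with $\eta\le1$. For $x\in\operatorname{ball}B$, the elements $u_txu_t^*$ and $u_t^*xu_t$ are within $O(\eta)$ of $B$. Therefore
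$$\ell(\operatorname{Ad}u\circ\alpha,B)\le\ell(\alpha,B)+O(\eta). \tag{2.3}$$

**Reduction to the unital case.** In $A^+$ we have $d(B+\mathbb C1,C+\mathbb C1)\le4d(B,C)$. So the hypothesis of Theorem B and condition (d) both pass to $A^+$, at the cost of a factor 4. The conclusions pass back by intersecting subalgebras with the ideal $A$ and removing the scalar part of $h$, which at most doubles its norm. *From now on, algebras are unital and subalgebras are C\*-subalgebras containing the unit.*

We use the following theorem of Christensen [Ch, Theorem 5.3].

> If $B,C\subset A$ are subalgebras, $B$ is finite-dimensional, and $\operatorname{ball}B\subset_\delta C$ with $\delta>0$ small, then some unitary $v\in A$ satisfies $vBv^*\subset C$ and $\|v-1\|\le120\delta^{1/2}$.

A standard averaging argument gives the form that we need.

**Lemma 2.1.** *Let $B,C\subset A$ be subalgebras, with $B$ finite-dimensional, and let $\delta>0$ be small.*

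*(i) If $\operatorname{ball}B\subset_\delta C$, there is a unitary $v\in A$ with $vBv^*\subset C$ and $\|v-1\|=O(\delta)$.*

*(ii) If $C$ is finite-dimensional, $d(B,C)\le\delta$, and $D\subset B\cap C$ is a subalgebra, there is a unitary $v\in D'\cap A$ with $vBv^*=C$ and $\|v-1\|=O(\delta)$.*

*Proof.* (i) Christensen's theorem gives a unital \*-homomorphism $\theta:B\to C$ with $\|\theta(x)-x\|\le\|x\|/4$. Using Haar measure on the unitary group of $B$, put
$$z=\int_{U(B)}\theta(u)u^*\,du.$$
Then $\|z-1\|\le1/4$ and $\theta(x)z=zx$ for $x\in B$. Thus $z^*z$ commutes with $B$, and the unitary $w=z(z^*z)^{-1/2}$ implements $\theta$.

Every $\theta(u)u^*$ has distance at most $\delta$ from $C$. So there is $c\in C$ with $\|z-c\|\le2\delta$. By the binomial series, $y\mapsto y(y^*y)^{-1/2}$ is Lipschitz on $\|y-1\|\le1/3$, with a universal constant. The unitary $w_c=c(c^*c)^{-1/2}\in C$ therefore satisfies $\|w-w_c\|=O(\delta)$. Take $v=w_c^*w$.

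(ii) Applying (i) in both directions shows that $\dim B=\dim C$. Hence $v_0Bv_0^*=C$ for a unitary $v_0=1+O(\delta)$. Repeat the construction of $z$ and $w$ for $\theta=\operatorname{Ad}v_0^*|_D:D\to B$. This time $z\in B$ and $z=1+O(\delta)$. So $w=1+O(\delta)$ is a unitary in $B$ implementing $\theta$. Take $v=v_0w$. ∎

## 3. Linearization and the proof of Theorem B

Fix a flow $\alpha$ on $A$, a finite-dimensional subalgebra $B$, and an $\alpha$-invariant subalgebra $M$. We do not require $B\subset M$. For finite-dimensional subalgebras $C_1,C_2$ of $A$, define
$$\rho(C_1,C_2)=\inf\{\|v-1\|:v\in U(M),\ vC_1v^*=C_2\}\in[0,\infty].$$
This function is symmetric and satisfies the triangle inequality. It is invariant under each $\alpha_t$ and under conjugation by $U(M)$. Moreover, $d\le2\rho$, and
$$\rho(vCv^*,v'Cv'^*)\le\|v-v'\|\qquad(v,v'\in U(M)). \tag{3.1}$$

For skew-adjoint $a\in M$, write $C^a=e^aCe^{-a}$, and put
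$$\mathfrak n=\{n\in M:n^*=-n,\ [n,B]\subset B\},\qquad |a|_B=\operatorname{dist}(a,\mathfrak n).$$
Since $\mathfrak n$ is a real vector space, $|\cdot|_B$ is a seminorm dominated by the norm.

**Lemma 3.1.** *If $a,b\in M$ are skew-adjoint and $\|a\|,\|b\|\le\eta$, with $\eta>0$ small, then*
$$\rho(B^a,B^b)=|a-b|_B+O(\eta^2).$$

*Proof.* Choose $n\in\mathfrak n$ with $\|b-a-n\|\le|a-b|_B+\eta^2$. Then $\|n\|=O(\eta)$ and $e^n$ normalizes $B$. The unitary
$$e^be^{-n}e^{-a}=1+(b-a-n)+O(\eta^2)$$
carries $B^a$ onto $B^b$. This proves the upper bound for $\rho(B^a,B^b)$.

Conversely, choose $v\in U(M)$ carrying $B^a$ onto $B^b$, with $\|v-1\|\le\rho(B^a,B^b)+\eta^2=O(\eta)$. The unitary $y=e^{-b}ve^a$ normalizes $B$, and
$$n:=\log y=a-b+(v-1)+O(\eta^2).$$
Since $\|n\|$ is small, $\operatorname{ad}n=\log(\operatorname{Ad}y)$ is a convergent power series in $\operatorname{Ad}y-\mathrm{id}$. It therefore preserves $B$, so $n\in\mathfrak n$. Hence $|a-b|_B\le\|v-1\|+O(\eta^2)$. ∎

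An *$\eta$-chart* on $[0,R]$ is a step function $t\mapsto a_t$, with skew-adjoint values in $M$, such that
$$\|a_t\|\le\eta,\qquad \rho(B^{a_t},\alpha_t(B))\le\eta^2\qquad(0\le t\le R).$$
For such a chart, write $x\equiv y$ to mean $|x-y|_B=O(\eta^2)$. This relation can be integrated against positive measures of mass at most one.

**Lemma 3.2.** *Let $(a_t)$ be an $\eta$-chart, with $\eta$ small. For skew-adjoint $a\in M$ with $\|a\|\le\eta$, and $0\le s\le R$,*
$$\rho\big(\alpha_s(B^a),B^{a_s+\alpha_s(a)}\big)=O(\eta^2). \tag{3.2}$$
*Furthermore,*
$$a_{s+t}\equiv a_s+\alpha_s(a_t)\qquad(s,t\ge0,\ s+t\le R). \tag{3.3}$$
*The constants do not depend on $R$.*

*Proof.* The algebra $\alpha_s(B^a)=(\alpha_s(B))^{\alpha_s(a)}$ is within $\rho$-distance $\eta^2$ of $(B^{a_s})^{\alpha_s(a)}$. Since $e^{\alpha_s(a)}e^{a_s}=e^{a_s+\alpha_s(a)}+O(\eta^2)$, estimate (3.1) gives (3.2).

Now take $a=a_t$. Both $\alpha_s(B^{a_t})$ and $B^{a_{s+t}}$ are within $\eta^2$ of $\alpha_{s+t}(B)$. So (3.2) and Lemma 3.1 give (3.3). ∎

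**Proof of Theorem B.** If no $D$ is specified, take $D=\mathbb C1$. Put $M=D'\cap A$ and $\delta=\ell(\alpha,B)$. We may assume $\delta>0$.

For $0\le t\le2$ we have $D\subset\alpha_t(B)$ and $d(\alpha_t(B),B)\le2\delta$. By Lemma 2.1(ii), after taking a logarithm, $\alpha_t(B)=B^{a_t}$ for some skew-adjoint $a_t\in M$ of norm $O(\delta)$.

Since $B$ is finite-dimensional, $t\mapsto\alpha_t(B)$ is uniformly continuous for $d$. By Lemma 2.1(ii), it is also uniformly continuous for $\rho$. Retaining the values $a_t$ only at the points of a sufficiently fine partition, we obtain an $\eta$-chart on $[0,2]$ with $\eta=O(\delta)$.

Define
$$a=\int_0^1a_t\,dt,\qquad h=ia_1,\qquad k_s=\int_0^s\alpha_r(a_1)\,dr.$$
For $0\le s\le1$, two applications of (3.3) give
$$a_s+\alpha_s(a)\equiv\int_0^1a_{s+t}\,dt=a+\int_0^s(a_{r+1}-a_r)\,dr\equiv a+k_s. \tag{3.4}$$

By (2.1), $u_s^h=e^{-k_s}+O(\eta^2)$, and $u_s^h\in M$. Hence (3.1) and (3.2) show that $\alpha_s^h(B^a)$ is within $\rho$-distance $O(\eta^2)$ of $B^{a_s+\alpha_s(a)-k_s}$. By (3.4) and Lemma 3.1, the latter is within $O(\eta^2)$ of $B^a$.

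For $\delta_1$ small enough, we have thus found $a,h\in M$ with
$$\|a\|+\|h\|=O(\delta),\qquad \ell(\alpha^h,B^a)=O(\delta^2)\le\delta/2.$$
The algebra $D$ is contained in $B^a$ and is $\alpha^h$-invariant, so the construction can be repeated. It produces $a^{(j)},h^{(j)}\in M$ of norm $O(2^{-j}\delta)$ for $j\ge0$. The limits
$$h=\sum_jh^{(j)},\qquad w=\lim_j e^{a^{(j)}}\cdots e^{a^{(0)}}$$
exist in $M$ and satisfy $\|h\|+\|w-1\|=O(\delta)$. By (2.2), $\ell(\alpha^h,wBw^*)=0$. Thus $wBw^*$ is $\alpha^h$-invariant. ∎

## 4. Proof of Theorem A

The following three implications hold with or without a unit. First, (b) implies (a), since $\alpha=(\alpha^h)^{-h}$. Next, (a) implies (c), by (2.3) and the compactness of $\{u_t:0\le t\le1\}$. Finally, (c) implies (d), since $d(\alpha_t(B),B)\le(1+|t|)\ell(\alpha,B)$.

Assume (d). Let $\mathcal B$ be the set of all unitary conjugates of the algebras $B_n$. For $\delta>0$, consider the following property.

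> $\mathsf I(\delta)$: for every compact $F\subset A$ and all $\varepsilon,T>0$, there is $B\in\mathcal B$ with $F\subset_\varepsilon B$ and $d(\alpha_t(B),B)\le\delta$ for $|t|\le T$.

**Step 1. $\mathsf I(\delta)$ holds for some $\delta=O(\delta_0)$.**

The functions $f_n(t)=d(\alpha_t(B_n),B_n)$ are continuous, even and subadditive. By dominated convergence, the measure of
$$Z_n=\{s\in[-2T,2T]:f_n(s)>2\delta_0\}$$
tends to zero. Once this measure is less than $T/2$, every $t\in[-T,T]$ admits an $s\in[0,T]$ with $s\notin Z_n$ and $t-s\notin Z_n$. Thus $f_n\le4\delta_0$ on $[-T,T]$ for large $n$.

Since $A$ is AF, there is a finite-dimensional subalgebra $D$ with $F\subset_\varepsilon D$. By (d) and compactness, $\operatorname{ball}D\subset_{2\delta_0}B_n$ for large $n$. Lemma 2.1(i) gives a unitary $v=1+O(\delta_0)$ with $D\subset vB_nv^*$. The algebra $B=vB_nv^*$ has the required properties.

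**Step 2. For small $\delta$, $\mathsf I(\delta)$ implies $\mathsf I(\delta/2)$.**

Fix $F,\varepsilon,T$. By scaling, assume $F\subset\operatorname{ball}A$. Choose a finite-dimensional subalgebra $D$ such that every element of $F$ is within $\varepsilon/2$ of $\operatorname{ball}D$. Put
$$L=T/\delta,\qquad R=L+T,\qquad \kappa=\min(\delta^2,\varepsilon/2).$$
Apply $\mathsf I(\delta)$ to the compact set $\bigcup_{0\le t\le R}\alpha_{-t}(\operatorname{ball}D)$. We obtain $B\in\mathcal B$ such that
$$\operatorname{ball}D\subset_\kappa\alpha_t(B),\qquad d(\alpha_t(B),B)\le\delta\qquad(0\le t\le R).$$

By Lemma 2.1(i), there are unitaries $y_t=1+O(\kappa)$ with $D\subset y_t\alpha_t(B)y_t^*$. By Lemma 2.1(ii), there are unitaries $v_t=1+O(\delta)$ in $D'\cap A$ carrying $y_0By_0^*$ onto $y_t\alpha_t(B)y_t^*$.

Use Section 3 with $M=A$. The elements $a_t=\log v_t$ commute with $D$, have norm $O(\delta)$, and satisfy $\rho(B^{a_t},\alpha_t(B))=O(\delta^2)$. Passing to a fine partition as before, we obtain an $\eta$-chart on $[0,R]$, with $\eta=O(\delta)$, whose values commute with $D$.

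Set $a=L^{-1}\int_0^La_t\,dt$. For $0\le s\le T$, relation (3.3) gives
$$a_s+\alpha_s(a)\equiv\frac1L\int_0^La_{s+t}\,dt.$$
The right side differs from $a$ in norm by at most $2\eta T/L=O(\delta^2)$. By (3.2) and Lemma 3.1,
$$d(\alpha_s(B^a),B^a)=O(\delta^2)\le\delta/2\qquad(0\le s\le T).$$
Negative times follow by symmetry.

Since $a$ commutes with $D$, we still have $\operatorname{ball}D\subset_\kappa B^a$. Hence $F\subset_\varepsilon B^a$, and $B^a\in\mathcal B$. This proves Step 2.

**Step 3. Construction of the AF flow.**

Choose $\delta_0$ so small that Step 2 applies to the constant from Step 1. Then $\mathsf I(\delta)$ holds for every $\delta>0$. Enlarging compact sets to include $\{u^k_t:0\le t\le1\}$ and using (2.3), we obtain:

> $(*)$ For every $k=k^*\in A$, every compact $F\subset A$ and every $\eta>0$, there is $B\in\mathcal B$ with $F\subset_\eta B$ and $\ell(\alpha^k,B)\le\eta$.

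Fix $\varepsilon>0$ and a dense sequence $(x_j)$ in $\operatorname{ball}A$. Put $A_0=\mathbb C1$. We construct $A_n\in\mathcal B$ and self-adjoint $h_n\in A_{n-1}'\cap A$ such that
$$A_{n-1}\subset A_n,\qquad \{x_1,\dots,x_n\}\subset_{1/n}A_n,\qquad \|h_n\|<2^{-n}\varepsilon,$$
and $A_n$ is invariant under $\alpha^{h_1+\dots+h_n}$.

At stage $n$, put $k=h_1+\dots+h_{n-1}$. Apply $(*)$ to $\{x_1,\dots,x_n\}\cup\operatorname{ball}A_{n-1}$. By Lemma 2.1(i), conjugating the resulting $B$ by a unitary $1+O(\eta)$ makes it contain $A_{n-1}$. After this conjugation, $\ell(\alpha^k,B)$ and the distances of $x_1,\dots,x_n$ from $B$ are still $O(\eta)$. Apply Theorem B to $\alpha^k$ and $B$, with $D=A_{n-1}$. For sufficiently small $\eta$, this gives $h_n$ and $A_n=wBw^*$ as required.

Let $h=\sum_nh_n$, so $\|h\|<\varepsilon$. The tail $\sum_{j>n}h_j$ commutes with $A_n$. Hence $\alpha^h$ agrees with $\alpha^{h_1+\dots+h_n}$ on $A_n$. Every $A_n$ is therefore $\alpha^h$-invariant, and their union is dense. This proves (b) and the last assertion of the theorem. ∎

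## 5. An obstruction from gapped ground spaces

**Proposition 5.1.** *Let $\alpha$ be a flow on a unital C\*-algebra $A$, and let $\pi$ be a unital representation on $\mathcal H$. Suppose that a self-adjoint operator $H$ satisfies*
$$e^{itH}\pi(x)e^{-itH}=\pi(\alpha_t(x)),\qquad 0\in\operatorname{Sp}H\subset\{0\}\cup[\gamma,\infty)$$
*for some $\gamma>0$. Let $P$ be the projection onto $\ker H$. Then the norm closure*
$$G=\overline{P\pi(A)P}$$
*is a C\*-algebra with unit $P$. If $\alpha$ is a cocycle perturbation of an AF flow, then $G$ is AF.*

*Proof.* Rescale time so that $\gamma=1$. Choose $f\in L^1(\mathbb R)$ such that $\int f(t)e^{it\lambda}dt$ equals 1 at $\lambda=0$ and vanishes for $\lambda\ge1$. For $x\in A$, the element $y=\int f(t)\alpha_t(x)\,dt$ satisfies $\pi(y)P=P\pi(x)P$. Hence
$$P\pi(x')P\cdot P\pi(x)P=P\pi(x'y)P\qquad(x'\in A).$$
So $G$ is a C\*-algebra.

Suppose that $\alpha$ is a cocycle perturbation of an AF flow. Let $F\subset\operatorname{ball}A$ be finite, and let $\varepsilon>0$ be small. By Theorem A(b), there are $h=h^*$ with $\|h\|<\varepsilon$ and an $\alpha^h$-invariant finite-dimensional subalgebra $B$ with $F\subset_\varepsilon B$.

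The operator $H'=H+\pi(h)$ implements $\alpha^h$, and
$$\operatorname{Sp}H'\subset[-\varepsilon,\varepsilon]\cup[1-\varepsilon,\infty).$$
Let $P'$ be its spectral projection for $[-\varepsilon,\varepsilon]$. Integrating the resolvents over $|z|=1/2$ gives $\|P'-P\|=O(\varepsilon)$.

The algebra $B$ is spanned by elements $b$ with $\alpha^h_t(b)=e^{i\lambda t}b$ for some real $\lambda$. For such an element,
$$g(H')\pi(b)=\pi(b)g(H'+\lambda)$$
for every bounded Borel function $g$. There are two cases.

- If $|\lambda|>2\varepsilon$, then $P'\pi(b)P'=0$.
- If $|\lambda|\le2\varepsilon$, then $\pi(b)$ and $\pi(b)^*$ map $P'\mathcal H$ into the spectral subspace for $[-3\varepsilon,3\varepsilon]$. That subspace is $P'\mathcal H$, so $\pi(b)$ commutes with $P'$.

It follows that $P'\pi(B)P'=\pi(B_0)P'$, where $B_0=\{b\in B:[\pi(b),P']=0\}$. In particular,
$$C=P'\pi(B)P'+\mathbb C(1-P')$$
is a finite-dimensional unital C\*-subalgebra of the bounded operators on $\mathcal H$.

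The map $b\mapsto\pi(b)P'$ is a \*-homomorphism on $B_0$, so contractions in its image lift to contractions in $B_0$. Since $\|P'-P\|=O(\varepsilon)$, we get
$$\operatorname{ball}C\subset_{O(\varepsilon)}G+\mathbb C(1-P).$$
Lemma 2.1(i) gives a unitary $v=1+O(\varepsilon)$ with $vCv^*\subset G+\mathbb C(1-P)$. The projection $P$ is central in the latter algebra. Thus $PvCv^*$ is a finite-dimensional C\*-subalgebra of $G$, and it contains $P\pi(F)P$ up to $O(\varepsilon)$.

A separable C\*-algebra is AF if each finite subset can be approximated arbitrarily well by a finite-dimensional C\*-subalgebra [Br, Theorem 2.2]. Hence $G$ is AF. ∎

To recognize that $G$ is not AF, we use a standard winding number argument.

**Lemma 5.2.** *Let $\sigma$ be a flow on a unital AF algebra $G$. If a unitary $U\in G$ satisfies $\sigma_s(U)=e^{i\lambda s}U$ for all $s$, then $\lambda=0$.*

*Proof.* Take a tracial state $\tau$ on $G$. Homotopic projections have the same trace, and projections span a dense subspace. So $\tau$ is $\sigma$-invariant.

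Let $\partial$ be the generator of $\sigma$. On unitaries in its domain, the function $r(u)=\tau(u^*\partial u)$ satisfies $r(uv)=r(u)+r(v)$. For skew-adjoint $k$ in the domain,
$$\partial e^k=\int_0^1e^{tk}(\partial k)e^{(1-t)k}\,dt,$$
so $r(e^k)=\tau(\partial k)=0$.

Every unitary in an AF algebra is a limit of exponentials. We can therefore choose a skew-adjoint $k$ in the domain such that $y=e^{-k}U$ satisfies $\|y-1\|<1$. The power series for $\log y$ converges in the graph norm, because $\|\partial((1-y)^n)\|\le n\|1-y\|^{n-1}\|\partial y\|$. Hence
$$i\lambda=r(U)=r(e^k)+r(e^{\log y})=0.\qquad∎$$

## 6. The spin chain

The interaction (1.1) conserves a charge that weights site $j$ by $2^j$. The idea that such a symmetry can be broken without closing the spectral gap comes from the quantum breakdown models of Hu and Lian [HL] and Hu, Han and Lian [HHL]. Our Hamiltonian is different, and we prove every property that we use.

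Let $A=\bigotimes_{\mathbb Z}M_3$. For a finite interval $\Lambda$, put
$$H_\Lambda=\sum_{\{n,n+1\}\subset\Lambda}\Phi_n,$$
and let $P_\Lambda\in A$ be the projection onto its kernel. As for every finite-range interaction, the limit $\alpha_t(x)=\lim_\Lambda e^{itH_\Lambda}xe^{-itH_\Lambda}$ exists in norm and defines a flow. Its generator on local elements is $\lim_\Lambda i[H_\Lambda,\cdot\,]$ [BR, Theorem 6.2.4].

### 6.1. Finite-volume ground spaces

Let $\mu$ be the probability measure $(\frac14,\frac12,\frac14)$ on $\{0,1,2\}$. Identify $L^2(\{0,1,2\}^\Lambda,\mu^\Lambda)$ with $(\mathbb C^3)^{\otimes\Lambda}$ by
$$f\longmapsto\sum_\omega f(\omega)\sqrt{\mu^\Lambda(\omega)}\,|\omega\rangle.$$
By (1.1), $\Phi_nf=0$ exactly when $f$ is invariant under the following moves at the sites $n,n+1$:
$$(2,0)\leftrightarrow(0,1),\qquad(2,1)\leftrightarrow(0,2). \tag{6.1}$$

For $\Lambda=\{n,\dots,n+L-1\}$, define the charge
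$$Q_\Lambda(\omega)=\sum_{j=0}^{L-1}2^j\omega_{n+j}.$$

**Lemma 6.1.** *The projection $P_\Lambda$ is the conditional expectation given $Q_\Lambda$. If $q=2^L$, then $Q_\Lambda=N$ has probability $W(N)/q^2$, where*
$$W(N)=\#\{(k,l)\in\{0,\dots,q-1\}^2:k+l=N\}=\max\{0,\min(N+1,\,2q-1-N)\}.$$

*Proof.* The moves preserve $Q_\Lambda$. Applied from left to right in (6.1), they decrease the digit sum. Every configuration can therefore be reduced to one in which no 2 is followed by a 0 or a 1.

Such a configuration is a binary word of length $j$ followed by $L-j$ twos. Its charge is $2^{L+1}-2^{j+1}+b$, where $0\le b<2^j$ is the value of the binary word. This number determines $j$ and $b$. Hence any two configurations of equal charge are connected by moves, and $\ker H_\Lambda$ consists of the functions of $Q_\Lambda$.

Each digit is distributed as a sum of two independent fair bits. So $Q_\Lambda$ is distributed as a sum of two independent uniform elements of $\{0,\dots,q-1\}$. ∎

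### 6.2. The spectral gap

**Lemma 6.2.** *If $X,Y,Z$ are consecutive intervals of five sites each, then*
$$\|P_{X\cup Y}P_{Y\cup Z}-P_{X\cup Y\cup Z}\|\le\tfrac14.$$

*Proof.* Put $q=32$, and let $W$ be the corresponding function in Lemma 6.1. The three projections commute with $P_XP_YP_Z$, and the operator to be estimated vanishes on the kernel of $P_XP_YP_Z$. It is thus enough to work with functions of the independent variables $Q_X,Q_Y,Q_Z$.

Condition on the total charge $N=Q_X+qQ_Y+q^2Q_Z$. On this fibre, $P_{X\cup Y}$ is the conditional expectation given $Q_Z$, and $P_{Y\cup Z}$ is the conditional expectation given $Q_X$. The third projection is the expectation.

Write $N=r+qs+q^2c$ with $0\le r,s<q$. Since block charges lie in $[0,2q-2]$, the only possibilities are
$$Q_X=r+qi,\qquad Q_Y=s-i+qj,\qquad Q_Z=c-j,\qquad i,j\in\{0,1\}.$$
Their probabilities are proportional to $p_{ij}=x_iy_jw_{ij}$, where
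$$x_i=W(r+qi),\qquad y_j=W(c-j),\qquad (w_{ij})=\begin{pmatrix}s+1&q-1-s\\ s&q-s\end{pmatrix}.$$

If some $x_i$ or $y_j$ vanishes, then $i$ or $j$ is almost surely constant, and the operator is zero on this fibre. Otherwise, the mean-zero functions of $i$ form a line, as do those of $j$. The norm on the fibre is then the absolute value of the correlation of $i$ and $j$. Its square is
$$\frac{(p_{00}p_{11}-p_{01}p_{10})^2}{(p_{00}+p_{01})(p_{10}+p_{11})(p_{00}+p_{10})(p_{01}+p_{11})}. \tag{6.2}$$

Since $\det(w_{ij})=q$, the numerator is $(x_0x_1y_0y_1)^2q^2$.

Both rows of $(w_{ij})$ sum to $q$, and consecutive positive values of $W$ have ratio at most 2. So the product of the first two factors of the denominator is at least
$$x_0x_1q^2\min(y_0,y_1)^2\ge\tfrac12x_0x_1y_0y_1q^2.$$
The product of the last two factors is at least
$$p_{00}p_{11}=x_0x_1y_0y_1(s+1)(q-s)\ge x_0x_1y_0y_1q.$$
Thus (6.2) is at most $2/q=1/16$. ∎

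We pass from this estimate to a gap by the method of Fannes, Nachtergaele and Werner [FNW].

**Lemma 6.3.** *There is $\gamma>0$ such that $H_\Lambda\ge\gamma(1-P_\Lambda)$ for every interval $\Lambda$ whose length is a multiple of 5 and at least 10.*

*Proof.* Split $\Lambda$ into consecutive five-site blocks $X_k$. Put $R_k=1-P_{X_k\cup X_{k+1}}$ and $R=\sum_kR_k$.

Two projections on a finite-dimensional space decompose into blocks of dimension at most two. On an irreducible two-dimensional block, $R_k+R_{k+1}$ has eigenvalues $1\pm c$, where $c$ is the cosine of the angle between the two kernels. Lemma 6.2 gives $c\le1/4$. Hence $(R_k+R_{k+1})^2\ge\frac34(R_k+R_{k+1})$, that is,
$$R_kR_{k+1}+R_{k+1}R_k\ge-\tfrac14(R_k+R_{k+1}).$$
For $|k-l|\ge2$, the projections $R_k,R_l$ commute, so $R_kR_l\ge0$. Summing gives $R^2\ge R/2$. Since $\ker R=\ker H_\Lambda$, we obtain $R\ge\frac12(1-P_\Lambda)$.

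Let $\gamma_0$ be the least positive eigenvalue of the ten-site Hamiltonian. Then
$$2H_\Lambda\ge\sum_kH_{X_k\cup X_{k+1}}\ge\gamma_0R.$$
Take $\gamma=\gamma_0/4$. ∎

Let $\pi$ be the representation of $A$ on $\mathcal H=L^2(\{0,1,2\}^{\mathbb Z},\mu^{\mathbb Z})$ defined by the identifications above. The constant function $\Omega=1$ is cyclic, and $\pi(H_\Lambda)\Omega=0$. Put $\Lambda_m=\{-m,\dots,m-1\}$, and let $m\to\infty$ through multiples of 5.

For $x\in A$, we have $e^{it\pi(H_{\Lambda_m})}\pi(x)\Omega\to\pi(\alpha_t(x))\Omega$. These unitary groups therefore converge strongly to a continuous unitary group $e^{itH}$ implementing $\alpha$. Integrating against $L^1$ functions and approximating uniformly, we get $g(\pi(H_{\Lambda_m}))\to g(H)$ strongly for all $g\in C_0(\mathbb R)$. By Lemma 6.3,
$$0\in\operatorname{Sp}H\subset\{0\}\cup[\gamma,\infty),\qquad \pi(P_{\Lambda_m})\to P\ \text{ strongly}, \tag{6.3}$$
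where $P$ is the projection onto $\ker H$.

Proposition 5.1 now shows that $G=\overline{P\pi(A)P}$ is a C\*-algebra.

### 6.3. A unitary eigenoperator in $G$

Let $S=\sqrt2\,(|0\rangle\langle1|+|1\rangle\langle2|)$ be the spin lowering operator at site 0.

**Lemma 6.4.** *The element $U=P\pi(S)P$ is a unitary of $G$.*

*Proof.* Work first in $\Lambda_m$. Put $p=2^m$, $q=p^2$ and $Q=Q_{\Lambda_m}$, and let $W$ be as in Lemma 6.1. Site 0 has weight $p$ in $Q$.

The normalized indicators $g_N$ of the events $\{Q=N\}$, for $0\le N\le2q-2$, form an orthonormal basis of $\ker H_{\Lambda_m}$. Since $S$ lowers the charge by $p$,
$$P_{\Lambda_m}Sg_N=\lambda_Ng_{N-p},\qquad|\lambda_N|\le\sqrt2.$$
Here we set $\lambda_N=0$ if $N$ or $N-p$ is out of range.

To compute $\lambda_N$, identify $\mathbb C^3$ with the symmetric subspace of $\mathbb C^2\otimes\mathbb C^2$. Then $S$ is the restriction of $|0\rangle\langle1|\otimes1+1\otimes|0\rangle\langle1|$. Labelling binary words by their values, we have
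$$g_N=W(N)^{-1/2}\sum_{\substack{0\le k,l<q\\k+l=N}}|k\rangle\otimes|l\rangle.$$
When $N$ and $N-p$ are in range, it follows that
$$\lambda_N=\frac{2n_N}{\sqrt{W(N)W(N-p)}},$$
where $n_N$ counts the pairs in this sum for which the binary digit of $k$ of weight $p$ equals 1.

The integer $k$ runs through $W(N)$ consecutive values, and this digit alternates in runs of length $p$. Therefore $|2n_N-W(N)|\le p$. Also $|W(N\pm p)-W(N)|\le p$. For large $m$, we conclude that
$$W(N)\ge p^{3/2}\quad\Longrightarrow\quad\lambda_N=1+O(p^{-1/2})\ \text{ and }\ \lambda_{N+p}=1+O(p^{-1/2}).$$
Each positive value of $W$ occurs at most twice. So the event $W(Q)<p^{3/2}$ has probability at most $2p^3/q^2=2/p$.

Thus the uniformly bounded functions $\lambda_Q^2$ and $\lambda_{Q+p}^2$ tend to 1 in measure as $m\to\infty$. As multiplication operators on $\mathcal H$, they tend strongly to 1.

Put $U_m=\pi(P_{\Lambda_m}SP_{\Lambda_m})$. By (6.3), $U_m\to U$ and $U_m^*\to U^*$ strongly. Moreover,
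$$U_m^*U_m=\lambda_Q^2\,\pi(P_{\Lambda_m}),\qquad U_mU_m^*=\lambda_{Q+p}^2\,\pi(P_{\Lambda_m}).$$
Taking strong limits gives $U^*U=UU^*=P$. ∎

**Lemma 6.5.** *There is a flow $\bar\sigma$ on $G$ with $\bar\sigma_s(U)=e^{-2\pi is}U$.*

*Proof.* Let $J_j=\operatorname{diag}(0,1,2)$ at site $j$. Consider the product flow
$$\sigma_s=\bigotimes_{j\in\mathbb Z}\operatorname{Ad}\exp(2\pi is\,2^jJ_j)$$
on $A$. It fixes every $\Phi_n$, because the moves (6.1) conserve charge. It also satisfies $\sigma_s(S)=e^{-2\pi is}S$.

Suppose that $s$ is a dyadic rational. Then $\exp(2\pi is2^jJ_j)=1$ for all large positive $j$, and $\sum_{j<0}2^j<\infty$. Hence
$$V_s=\prod_{j\in\mathbb Z}\exp(2\pi is\,2^jJ_j)$$
converges in norm in $A$, and $\sigma_s=\operatorname{Ad}V_s$. The unitary $V_s$ commutes with every $P_\Lambda$, so $\pi(V_s)$ commutes with $P$. Therefore
$$\|P\pi(\sigma_s(x))P\|=\|P\pi(x)P\|\qquad(x\in A).$$
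By continuity, this identity holds for all real $s$.

The formula $\bar\sigma_s(P\pi(x)P)=P\pi(\sigma_s(x))P$ thus defines a strongly continuous group of linear isometries of $G$. For dyadic $s$, the map $\bar\sigma_s$ is conjugation by $\pi(V_s)P$, so it is a \*-automorphism. By continuity, it is a \*-automorphism for every $s$. Taking $x=S$ gives the stated eigenvalue. ∎

### 6.4. Conclusion

**Proof of Theorem C.** By Lemmas 6.4, 6.5 and 5.2, the algebra $G$ is not AF. By Proposition 5.1, $\alpha$ is not a cocycle perturbation of an AF flow.

On $\mathbb Z^\nu$, use the measure $\mu^{\mathbb Z^\nu}$ and the boxes $\Lambda_m^\nu$. Each box Hamiltonian is a sum of commuting chain Hamiltonians, so it has gap at least $\gamma$, and (6.3) holds as before. The ground projection is $P\otimes P_1$, where the first factor belongs to the chain through the origin and $P_1\ne0$ belongs to the remaining chains.

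The compression of $S$ is $U\otimes P_1$, which is a unitary of the compressed algebra. The proof of Lemma 6.5 applies with $\sigma$ acting only on the chain through the origin. Lemma 5.2 and Proposition 5.1 again give the conclusion. ∎

**Proof of Corollary D.** Let $A_m$ be the matrix algebra of $\Lambda_m$, and put $k=-\Phi_{-m-1}-\Phi_{m-1}$. The generator of $\alpha^k$ restricts to $\operatorname{ad}iH_{\Lambda_m}$ on $A_m$. So $A_m$ is $\alpha^k$-invariant. Since $\|k\|\le2$, we have
$$d(\alpha_t(A_m),A_m)\le4|t|$$
for all $m$ and $t$.

Take $\beta_t=\alpha_{ct}$ with $c=\varepsilon/(4T)$. Being a cocycle perturbation of an AF flow is unaffected by rescaling time, so Theorem C completes the proof. ∎
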